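\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A short proof of the topological completeness of GLP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Beklemishev and Gabelaia proved that the provability logic $\GLP$ is complete w.r.t.\ GLP-spaces. We give a short, self-contained proof. It rests on the fact that the structure of a GLP-space can be pulled back along any $d$-map. This allows countermodels to be assembled from maximal consistent sets by ordered sums. The same construction yields the uniform version of the theorem, for a single lme-space on $\eps_0$.
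\end{abstract}

\section{Introduction}

This paper concerns the topological semantics of Japaridze's polymodal provability logic $\GLP$ \cite{Jap,Boo}. The modalities of this system stand for provability predicates of increasing strength, and it has been applied to the ordinal analysis of arithmetic \cite{Bek04}.

No class of Kripke frames characterizes $\GLP$. Following the work of Simmons \cite{Sim} and Esakia \cite{Esa} on the G\"odel--L\"ob logic $\GL$, one can instead read its diamonds as the derivative operators of a sequence of scattered topologies. Beklemishev, Bezhanishvili and Icard \cite{BBI} introduced the resulting \emph{GLP-spaces} and proved completeness for two modalities. Beklemishev and Gabelaia \cite{BG} proved it for the whole language. They also showed that one space on the ordinal $\eps_0$, of a special kind called an \emph{lme-space}, suffices.

The proof in \cite{BG} passes through the Kripke completeness of an auxiliary logic $\mathbf J$, a weak notion of morphism onto $\mathbf J$-trees, a theory of maximal rank preserving topologies, and a new product of scattered spaces. Fern\'andez-Duque \cite{FD} extended this approach to countable transfinite sequences of modalities. A different proof is due to Shamkanov \cite{Sh20,Sh25}. He represents so-called $\Box$-founded GLP-algebras on their sets of ultrafilters, and also obtains strong completeness. To reach the ordinary calculus by this route, one must in addition know that every non-theorem fails in a $\Box$-founded algebra. Beklemishev and Wang \cite{BW} give explicit models, but with restricted valuations.

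The present proof of completeness needs no auxiliary logic, Kripke completeness theorem, product of spaces or algebraic representation. It consists of one application of Zorn's lemma, two elementary operations on spaces, and an induction that uses only a finite set of subformulas and its subsets. Cantor--Bendixson ranks appear only at the end, where we check that the spaces obtained satisfy the definition of an lme-space.

\section{Preliminaries}

The language of $\GLP$ has propositional variables, Boolean connectives and modalities $[k]$ for $k<\omega$. We write $\dia k$ for $\neg[k]\neg$. The logic is the least normal polymodal logic containing the schemata
\begin{enumerate}
\item $[k]([k]\phi\to\phi)\to[k]\phi$;
\item $[j]\phi\to[k]\phi$, for $j<k$;
\item $\dia j\phi\to[k]\dia j\phi$, for $j<k$.
\end{enumerate}
As in $\GL$, the formulas $[k]\phi\to[k][k]\phi$ and $\dia k\phi\to\dia k(\phi\land\neg\dia k\phi)$ are provable \cite{Boo}.

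For a topological space $(X,\tau)$ and $A\subseteq X$, let $d_\tau A$, or just $dA$, be the set of points $x$ all of whose neighborhoods meet $A\setminus\{x\}$. The space is \emph{scattered} if each of its nonempty subspaces has an isolated point. Any refinement of a scattered topology is scattered. By $\tau^+$ we denote the topology generated by $\tau$ and all sets $d_\tau A$.

A \emph{GLP-space} is a nonempty set $X$ with scattered topologies $\tau_0,\tau_1,\dots$ such that $\tau_j^+\subseteq\tau_{j+1}$ for all $j$. We put $d_j:=d_{\tau_j}$. A \emph{valuation} $v$ assigns subsets of $X$ to formulas, respects the Boolean operations, and satisfies $v(\dia j\phi)=d_jv(\phi)$. A formula $\phi$ is \emph{valid} in $X$ if $v(\phi)=X$ for all $v$.

We also allow the numbering of the topologies to start from any $k$, and then call $(X,\tau_k,\tau_{k+1},\dots)$ a GLP-space \emph{of level $k$}. In a topological sum, derived sets are computed separately in each summand. Hence a sum of GLP-spaces of level $k$ is again such a space.

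Several ideas below come from earlier work. Taking a maximal topology, and testing it by adjoining a set $V\cup\{y\}$, is the method of \cite[Sections 4 and 5]{BG}; Section 8 of that paper has a pullback lemma for lme-spaces. To the best of my recollection, Shamkanov's representation uses a similar maximality relative to an algebra. Lemma~\ref{cover} is the usual construction behind the Abashidze--Blass theorem \cite{Aba,Bla} (see also \cite{AF}). Lemma~\ref{witness} is the usual step in the completeness proof for $\mathbf J$ \cite{Bek10}. Our ordered sums are akin to the constructions in \cite{Bek10,BBI}, and use the observation from \cite{BBI} that $\tau^+$ is the interval topology when $\tau$ is the left topology of an ordinal. What is new here is to maximize relative to a map, which gives a pullback theorem for \emph{arbitrary} GLP-spaces, and the induction that this permits.

Section 3 collects elementary topological facts, and Section 4 proves the pullback theorem. In Section 5 we derive completeness from a main lemma. Section 6 introduces two operations on spaces, which are used in Section 7 to prove that lemma. Section 8 contains the uniform version.

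\section{Scattered spaces and $d$-maps}

\begin{lem}\label{scat}
In a scattered space, $d\overline A=dA$ and $dA\subseteq d(A\setminus dA)$.
\end{lem}

\begin{proof}
The closure of $\{x\}$ has an isolated point, which can only be $x$. So $U\setminus\{x\}$ is open for all sufficiently small open $U\ni x$. If such a set $U\setminus\{x\}$ misses $A$, then it misses $\overline A$. If it meets $A$, then an isolated point of the intersection lies in $A\setminus dA$.
\end{proof}

The second inclusion expresses the validity of schema (i). Schemata (ii) and (iii) are valid in a GLP-space because $\tau_j\subseteq\tau_k$ and $d_jA\in\tau_k$ for $j<k$. Thus $\GLP$ is sound for GLP-spaces.

A \emph{$d$-map} is a continuous open map whose fibers are discrete subspaces (see \cite{BEG}). Given $f:Y\to X$ and topologies $\sigma$ on $Y$ and $\tau$ on $X$, we write $\sigma\vee f^{-1}\tau$ for the topology whose base consists of the sets $U\cap f^{-1}N$ with $U\in\sigma$ and $N\in\tau$.

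\begin{lem}\label{dmap}
Let $f:(Y,\sigma)\to(X,\tau)$ be a $d$-map.
\begin{enumerate}
\item $f^{-1}(dB)=d(f^{-1}B)$ for all $B\subseteq X$.
\item If $\tau'\supseteq\tau$, then $f:(Y,\sigma\vee f^{-1}\tau')\to(X,\tau')$ is a $d$-map.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The open sets $U\ni y$ that meet the fiber of $y$ only in $y$ form a base at $y$, and their images form a base at $f(y)$. For such $U$, the set $U\setminus\{y\}$ meets $f^{-1}B$ iff $f(U)\setminus\{f(y)\}$ meets $B$.

(ii) Openness follows from $f(U\cap f^{-1}N)=f(U)\cap N$. The rest is clear.
\end{proof}

Let $\prec$ be a well-founded strict partial order on $X$. Its downward closed sets form the \emph{left topology}. This topology is scattered, since a minimal element of a set is isolated in it, and
\begin{equation}\label{left}
dA=\{x: a\prec x\text{ for some }a\in A\}.
\end{equation}
The \emph{height} of $x$ is $h(x):=\sup\{h(y)+1:y\prec x\}$. The \emph{interval topology} on a set of ordinals $[1,\lambda]$ is generated by the sets $[1,\alpha]$ and $(\alpha,\lambda]$. It is scattered as well.

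\begin{lem}\label{cover}
Let $(X,\prec)$ be countable and well-founded, $x\in X$, and $\lambda_x:=\omega^{h(x)}$. There is a $d$-map $f_x:[1,\lambda_x]\to X$, from the interval topology to the left topology, that sends $\lambda_x$ to $x$ and $[1,\lambda_x)$ onto $\{y:y\prec x\}$.
\end{lem}

\begin{proof}
We use induction along $\prec$. If $x$ is minimal, put $f_x(1)=x$. Otherwise let $y_0,y_1,\dots$ list the elements below $x$, each infinitely often. The finite partial sums of $\lambda_{y_0}+\lambda_{y_1}+\cdots$ are less than $\lambda_x$, while the whole sum is at least $\omega^{h(y)+1}$ for each $y\prec x$. So the sum equals $\lambda_x$, and $[1,\lambda_x)$ splits into consecutive clopen copies of the spaces $[1,\lambda_{y_i}]$. Let $f_x$ act as $f_{y_i}$ on the $i$-th copy, and put $f_x(\lambda_x)=x$.

This is a $d$-map on the open set $[1,\lambda_x)$, and the fiber over $x$ is a singleton. Every interval $(\alpha,\lambda_x]$ with $\alpha<\lambda_x$ is mapped onto $\{y:y\preceq x\}$, the least neighborhood of $x$. So $f_x$ is continuous and open at $\lambda_x$ too.
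\end{proof}

\section{Maximal topologies over a $d$-map}

A $d$-map need not remain a $d$-map when both topologies are replaced by their ${}^+$-extensions. The next lemma shows that it does, once the domain has been refined as far as openness allows. Clause (iii) is needed only in Section~8; until then the reader may take $S=\varnothing$.

\begin{lem}\label{max}
Let $f:(Y,\theta)\to(X,\tau)$ be a $d$-map of scattered spaces, and let $S:=\{y:\{f(y)\}\in\tau^+\}$. There is a topology $\sigma\supseteq\theta$ such that
\begin{enumerate}
\item $f:(Y,\sigma)\to(X,\tau)$ is a $d$-map;
\item $\sigma^+=\sigma\vee f^{-1}\tau^+$;
\item every point of $S$ has the same neighborhoods in $\sigma$ as in $\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the topologies containing $\theta$ that satisfy (iii) and for which $f$ is open. The union of a nonempty chain of them is a base of another one. By Zorn's lemma there is a maximal one, $\sigma$. Refining the domain preserves continuity and discreteness of fibers, so (i) holds. From now on $Y$ carries $\sigma$.

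The inclusion $\supseteq$ in (ii) follows from Lemma~\ref{dmap}(i). For the converse, let $y\in dA$. We must find a neighborhood of $y$ in $\sigma\vee f^{-1}\tau^+$ contained in $dA$. If $y\in S$, then $\{y\}$ will do, since the fiber of $y$ is open and discrete in that topology.

Let $y\notin S$. By Lemma~\ref{scat} we may assume that $V:=Y\setminus A$ is open. The set $V\cup\{y\}$ is not open, because $y\in dA$. Adjoin it to $\sigma$. The new basic open sets have the form $(U\cap V)\cup\{y\}$ with $y\in U\in\sigma$. Only $y$ gains neighborhoods, so (iii) still holds. By maximality $f$ is no longer open, that is, for some such $U$ the set $f(U\cap V)\cup\{f(y)\}$ is not open. As $f(U\cap V)$ is open, this gives
\[
f(y)\in dB,\quad\text{where } B:=X\setminus f(U\cap V).
\]
Clearly $U\cap f^{-1}B\subseteq A$. Since $U$ is open, Lemma~\ref{dmap}(i) yields
\[
y\in U\cap f^{-1}(dB)=U\cap d(f^{-1}B)\subseteq dA. \qedhere
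\]
\end{proof}

\begin{thm}[pullback]\label{pull}
Let $(X,\tau_k,\tau_{k+1},\dots)$ be a GLP-space and $f:(Y,\theta)\to(X,\tau_k)$ a $d$-map from a nonempty scattered space. There is a GLP-space $(Y,\sigma_k,\sigma_{k+1},\dots)$ such that $\theta\subseteq\sigma_k$ and $f:(Y,\sigma_j)\to(X,\tau_j)$ is a $d$-map for every $j\geq k$.
\end{thm}

\begin{proof}
Put $\theta_k:=\theta$. Given that $f:(Y,\theta_j)\to(X,\tau_j)$ is a $d$-map, obtain $\sigma_j\supseteq\theta_j$ from Lemma~\ref{max} and put
\[
\theta_{j+1}:=\sigma_j\vee f^{-1}\tau_{j+1}.
\]
By Lemma~\ref{dmap}(ii), $f:(Y,\theta_{j+1})\to(X,\tau_{j+1})$ is a $d$-map, so the recursion continues. All these topologies refine $\theta$ and hence are scattered. Finally, $\sigma_j^+=\sigma_j\vee f^{-1}\tau_j^+\subseteq\theta_{j+1}\subseteq\sigma_{j+1}$.
\end{proof}

\section{Topological completeness of GLP}

\begin{defn}
A GLP-space $(X,\tau_k,\tau_{k+1},\dots)$ is \emph{rooted} if $X$ is countable and $\tau_k$ is the left topology of a well-founded partial order with a greatest element. This element is the \emph{root}, and its height is the \emph{height of $X$}.
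\end{defn}

Fix a formula $\phi$, written with Boolean connectives and diamonds only. Let $\Phi$ be the finite set of its subformulas, and let $n$ exceed all modal indices in $\phi$. The letters $\Gamma,\Delta$ range over maximal $\GLP$-consistent sets of formulas. Put
\[
D_j(\Gamma):=\{\psi\in\Phi:\dia j\psi\in\Gamma\}.
\]
Schema (ii) gives $D_{j+1}(\Gamma)\subseteq D_j(\Gamma)$.

\begin{defn}
A \emph{$k$-model of $\Gamma$} is a rooted GLP-space $X$ of level $k$, with root $r$, whose points $x$ are labeled by maximal consistent sets $\Gamma_x$ so that:
\begin{itemize}
\item[(a)] $\Gamma_r=\Gamma$, and $\Gamma_x\cap\Phi\subseteq D_k(\Gamma)$ for all $x\neq r$;
\item[(b)] $D_j(\Gamma_x)=D_j(\Gamma)$ for all $x$ and all $j<k$;
\item[(c)] for all $x$, all $\psi\in\Phi$ and $k\leq j<n$,
\[
\psi\in D_j(\Gamma_x)\iff x\in d_j\{y:\psi\in\Gamma_y\}.
\]
\end{itemize}
\end{defn}

Thus the modalities from $k$ on are already interpreted correctly, while the lower ones are constant throughout the model. The following lemma is proved in Section 7.

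\begin{lem}[main]\label{main}
Every $\Gamma$ has a $k$-model, for each $k\leq n$.
\end{lem}

\begin{thm}\label{compl}
If $\GLP\nvdash\phi$, then $\phi$ is refuted in a countable GLP-space. Hence $\GLP$ is the logic of the class of all GLP-spaces.
\end{thm}

\begin{proof}
Choose $\Gamma$ containing $\neg\phi$, and take a $0$-model of $\Gamma$. For variables $p$ put $v(p):=\{x:p\in\Gamma_x\}$. By induction on $\psi\in\Phi$ we get $v(\psi)=\{x:\psi\in\Gamma_x\}$, the modal step being (c). So $\phi$ is false at the root.
\end{proof}

\section{Two operations on GLP-spaces}

By an \emph{interval space} of level $k$ we mean a GLP-space $([1,\lambda],\sigma_k,\sigma_{k+1},\dots)$ in which $\lambda$ is countable and $\sigma_k$ contains the interval topology. The first operation turns a rooted space into an interval space of the same level.

\begin{lem}[unfolding]\label{unfold}
Let $X$ be a rooted space of level $k$, with root $r$ and height $h$. There are an interval space $Y$ of level $k$ on $[1,\omega^h]$ and a map $f:Y\to X$ such that $f^{-1}(r)=\{\omega^h\}$ and $f$ is a $d$-map for the $j$-th topologies, for each $j\geq k$.
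\end{lem}

\begin{proof}
Apply Theorem~\ref{pull} to the map $f_r$ of Lemma~\ref{cover}.
\end{proof}

The second operation adds a new first topology to an interval space. Let $X_1,\dots,X_m$, where $m\geq0$, be rooted spaces of level $k$, and let $Y=[1,\lambda]$ be an interval space of level $k+1$. Their \emph{stack} is the disjoint union $X=X_1\sqcup\dots\sqcup X_m\sqcup Y$ with the following structure. Each $X_i$ keeps its order, $Y$ has the usual order of ordinals, every point of every $X_i$ lies below every point of $Y$, and there are no other comparabilities. We let $\tau_k$ be the left topology of this order. For $j>k$ we let $\tau_j$ be the sum of the $j$-th topologies of the pieces.

\begin{lem}[stacking]\label{stack}
The stack is a rooted GLP-space of level $k$ with root $\lambda$.
\end{lem}

\begin{proof}
The order is countable and well-founded, with greatest element $\lambda$. Only the inclusion $\tau_k^+\subseteq\tau_{k+1}$ needs checking. Let $\eta$ be the sum of the topologies $(\tau_k{\restriction}X_i)^+$ and the interval topology on $Y$. Then $\eta\subseteq\tau_{k+1}$, and we show that $\tau_k^+\subseteq\eta$.

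A downward closed set meets each piece in a downward closed set, so it belongs to $\eta$. By \eqref{left}, a set $d_kA$ meets $X_i$ in the derived set of $A\cap X_i$ in $X_i$, and it meets $Y$ in $\varnothing$, in $Y$, or in an interval $(\alpha,\lambda]$. So $d_kA\in\eta$.
\end{proof}

\section{Proof of the main lemma}

We need one fact about provability in $\GLP$.

\begin{lem}\label{witness}
If $\psi\in D_k(\Gamma)$, then there is a $\Delta$ such that
\[
\psi\in\Delta\cap\Phi\subseteq D_k(\Gamma),\qquad D_k(\Delta)\subsetneq D_k(\Gamma),\qquad D_j(\Delta)=D_j(\Gamma)\text{ for }j<k.
\]
\end{lem}

\begin{proof}
We have $\dia k(\psi\land\neg\dia k\psi)\in\Gamma$. So, as in any normal modal logic, some $\Delta$ contains $\psi$, $\neg\dia k\psi$ and every $\chi$ with $[k]\chi\in\Gamma$. If $\chi\in\Phi\setminus D_k(\Gamma)$, then $\Gamma$ contains $[k]\neg\chi$ and $[k][k]\neg\chi$, whence neither $\chi$ nor $\dia k\chi$ is in $\Delta$. Together with $\psi\notin D_k(\Delta)$, this gives the first two claims. For $j<k$, $\GLP$ proves both $\dia j\chi\to[k]\dia j\chi$ and $[j]\neg\chi\to[k][j]\neg\chi$, the latter via $[j][j]\neg\chi$. This gives the third claim.
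\end{proof}

\begin{proof}[Proof of Lemma~\ref{main}]
We use downward induction on $k$, with a subsidiary induction on the size of $D_k(\Gamma)$. For $k=n$, take a single point labeled $\Gamma$.

Let $k<n$. Take a $(k+1)$-model of $\Gamma$ and its unfolding $f:Y\to X'$, where $X'$ is that model and $Y=[1,\lambda]$. Give each $y\in Y$ the label of $f(y)$. Then $Y$ satisfies (a)--(c) for $k+1$, with $\lambda$ in place of the root. Indeed, $\lambda$ is the only preimage of the root, and (c) is preserved by Lemma~\ref{dmap}(i).

For each $\psi\in D_k(\Gamma)$ choose $\Delta_\psi$ by Lemma~\ref{witness}. By the subsidiary hypothesis it has a $k$-model $X_\psi$. Let $X$ be the stack of the spaces $X_\psi$ and $Y$, with all labels retained. We check that $X$ is a $k$-model of $\Gamma$.

(a) The root $\lambda$ has label $\Gamma$. For any other point $x$, the set $\Gamma_x\cap\Phi$ is contained in $D_{k+1}(\Gamma)$ if $x\in Y$, equals $\Delta_\psi\cap\Phi$ if $x$ is the root of $X_\psi$, and is contained in $D_k(\Delta_\psi)$ if $x$ is another point of $X_\psi$. All these are subsets of $D_k(\Gamma)$.

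(b) This holds on $Y$. It holds on $X_\psi$ because $D_j(\Delta_\psi)=D_j(\Gamma)$ for $j<k$.

(c) Each $X_\psi$ is an open subspace in every topology of $X$, and so is $Y$ in $\tau_j$ for $j>k$. In these cases (c) is inherited from the pieces. There remains the case $j=k$, $x\in Y$. Here $D_k(\Gamma_x)=D_k(\Gamma)$, by (b) for $Y$. So by \eqref{left} we must show, for $\psi\in\Phi$, that
\[
\psi\in D_k(\Gamma)\iff \psi\in\Gamma_y\text{ for some }y\prec x.
\]
From left to right, take the root of $X_\psi$ for $y$. From right to left, note that $y\neq\lambda$ and apply (a).
\end{proof}

This completes the proof of Theorem~\ref{compl}.

\section{Completeness for an lme-space on $\eps_0$}

We now show that the same construction gives the uniform theorem of \cite{BG}, and first recall the notions in its statement. In a scattered space put $d^0X:=X$ and $d^{\alpha+1}X:=d(d^\alpha X)$, taking intersections at limits. The \emph{rank} $\rho(x)$ is the largest $\alpha$ with $x\in d^\alpha X$. We write $X_{>\beta}$ for $\{x:\rho(x)>\beta\}=d^{\beta+1}X$. We use four standard facts.
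\begin{itemize}
\item[(R1)] $d$-maps, including inclusions of open subspaces, preserve ranks. This follows from Lemma~\ref{dmap}(i) by induction.
\item[(R2)] An open set $U\ni x$ has points of each rank $\beta\leq\rho(x)$, namely the isolated points of $U\cap d^\beta X$.
\item[(R3)] If $\rho(x)$ is $0$ or a successor, then $\{x\}\in\tau^+$, since $x$ is isolated in the $\tau^+$-open set $d^{\rho(x)}X$.
\item[(R4)] In a left topology the rank is the height, by \eqref{left}.
\end{itemize}

A topology $\sigma\supseteq\tau$ is an \emph{$\ell$-extension} of $\tau$ if the two have the same rank function and the same neighborhoods at each point whose rank is $0$ or a successor. This relation is transitive. A topology is \emph{$\ell$-maximal} if it has no proper $\ell$-extension. An \emph{ordinal lme-space} is a space $(X,\tau_0,\tau_1,\dots)$ on an interval of ordinals in which $\tau_0$ is an $\ell$-maximal $\ell$-extension of the interval topology, and each $\tau_{j+1}$ is an $\ell$-maximal $\ell$-extension of $\tau_j^+$.

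\begin{defn}
A scattered topology $\tau$ is \emph{tame} if $\tau^+$ is generated by $\tau$ and the sets $X_{>\beta}$. A GLP-space is \emph{tame} if each of its topologies $\tau_j$ is tame and each $\tau_{j+1}$ is an $\ell$-extension of $\tau_j^+$.
\end{defn}

Ranks and the operation ${}^+$ are computed separately in each summand of a topological sum. So tameness and the relation of $\ell$-extension pass to sums. It is shown in \cite{BG} that $\ell$-maximal topologies are tame. We need only the converse.

\begin{lem}\label{tamemax}
Every tame topology $\tau$ is $\ell$-maximal.
\end{lem}

\begin{proof}
Suppose $\sigma$ is an $\ell$-extension of $\tau$ and $W\in\sigma\setminus\tau$. Put $A:=X\setminus W$, and choose $x$ of least rank in the nonempty set $W\cap d_\tau A$. As $W$ is not a $\tau$-neighborhood of $x$, the rank $\rho(x)$ is a limit. By tameness, $x\in U\cap X_{>\beta}\subseteq d_\tau A$ for some $U\in\tau$ and $\beta<\rho(x)$. By (R2) for $\sigma$, the set $U\cap W$ has a point of rank $\beta+1<\rho(x)$. This point lies in $W\cap d_\tau A$, contrary to the choice of $x$.
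\end{proof}

Thus a tame interval space whose first topology is an $\ell$-extension of the interval topology is, up to the numbering of its topologies, an ordinal lme-space. Call such an interval space \emph{good}.

\begin{lem}\label{pres}
\begin{enumerate}
\item The unfolding of a tame rooted space is good.
\item The stack of tame rooted spaces $X_1,\dots,X_m$ and a good interval space $Y$ is tame.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use the notation from the proof of Theorem~\ref{pull}, with $\theta_k$ the interval topology. By (R1), both $\theta_j$ and $\sigma_j$ have the rank function $\rho_{\tau_j}\circ f$. By (R3) and Lemma~\ref{max}(iii), $\sigma_j$ is an $\ell$-extension of $\theta_j$. It is tame because $\tau_j$ is tame, $\sigma_j^+=\sigma_j\vee f^{-1}\tau_j^+$, and $f^{-1}(X_{>\beta})=Y_{>\beta}$.

Now compare $\sigma_j^+=\sigma_j\vee f^{-1}\tau_j^+$ with $\theta_{j+1}=\sigma_j\vee f^{-1}\tau_{j+1}$. By Lemma~\ref{dmap}(ii) and (R1), the ranks of $y$ in these topologies are the ranks of $f(y)$ in $\tau_j^+$ and $\tau_{j+1}$, which are equal. The neighborhoods of $y$ agree whenever those of $f(y)$ do. So $\theta_{j+1}$, and hence $\sigma_{j+1}$, is an $\ell$-extension of $\sigma_j^+$.

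(ii) The topologies $\tau_j$ with $j>k$ are sums, so only $\tau_k$ needs attention. Let $\tau^*$ be generated by $\tau_k$ and the sets $X_{>\beta}$ of $\tau_k$. With $\eta$ as in the proof of Lemma~\ref{stack}, we have $\tau^*\subseteq\tau_k^+\subseteq\eta$. We claim that $\eta\subseteq\tau^*$.

Each $X_i$ is a tame open subspace of $(X,\tau_k)$, so $(\tau_k{\restriction}X_i)^+\subseteq\tau^*$ by (R1). By (R4), $Y=X_{>\beta}$, where $\beta$ is the greatest of the heights of the $X_i$; if $m=0$, then $Y=X$. Likewise $(\alpha,\lambda]=X_{>\rho(\alpha)}$ for $\alpha\in Y$. Finally, $[1,\alpha]$ is the intersection of $Y$ with a downward closed set. This proves the claim.

Hence $\tau^*=\tau_k^+=\eta$. So $\tau_k$ is tame, and $\tau_{k+1}$ is an $\ell$-extension of $\tau_k^+$ because this is so on each piece.
\end{proof}

\begin{thm}
There is an ordinal lme-space $(\eps_0,\tau_0,\tau_1,\dots)$ whose valid formulas are exactly the theorems of $\GLP$.
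\end{thm}

\begin{proof}
A one-point space is tame and has height $0$. A space of height $h$ unfolds to one on $[1,\omega^h]$. The stack of spaces of height at most $h$ and a space on $[1,\lambda]$ has height at most $h+1+\lambda$. So, by Lemma~\ref{pres}, all the $k$-models built in Section~7 are tame and have height below $\eps_0$. Unfold the $0$-model used in Theorem~\ref{compl} and pull back its valuation. By Lemma~\ref{dmap}(i), each non-theorem of $\GLP$ is then refuted in a good space on some $[1,\lambda]$ with $\lambda<\eps_0$.

There are also good spaces on $[1,\omega]$, $[1,\omega^\omega]$, $[1,\omega^{\omega^\omega}]$, and so on. For the first, stack two one-point spaces and unfold. To pass from an infinite $\lambda$ to $\omega^\lambda$, stack with $m=0$, which gives height $\lambda$, and unfold. At each step we renumber the topologies as needed.

List these spaces, together with one countermodel for each non-theorem, as good spaces of level $0$ on $[1,\lambda_0],[1,\lambda_1],\dots$. The $\lambda_i$ are cofinal in $\eps_0$, so $\sum_i\lambda_i=\eps_0$. Therefore $[1,\eps_0)$, which is order isomorphic to $\eps_0$, splits into consecutive clopen copies of the intervals $[1,\lambda_i]$. Equip it with the sum of the listed spaces. The result is tame and its first topology is an $\ell$-extension of the interval topology, so it is an ordinal lme-space by Lemma~\ref{tamemax}. It validates $\GLP$ by soundness, and each non-theorem is refuted in one of its summands.
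\end{proof}

\begin{thebibliography}{99}

\bibitem{Aba} M.~Abashidze. Ordinal completeness of the G\"odel--L\"ob modal system (in Russian). In \emph{Intensional Logics and the Logical Structure of Theories}, Metsniereba, Tbilisi, 1985.

\bibitem{AF} J.~P. Aguilera and D.~Fern\'andez-Duque. Strong completeness of provability logic for ordinal spaces. \emph{J. Symbolic Logic} 82 (2017), 608--628.

\bibitem{Bek04} L.~Beklemishev. Provability algebras and proof-theoretic ordinals, I. \emph{Ann. Pure Appl. Logic} 128 (2004), 103--123.

\bibitem{Bek10} L.~Beklemishev. Kripke semantics for provability logic GLP. \emph{Ann. Pure Appl. Logic} 161 (2010), 756--774.

\bibitem{BBI} L.~Beklemishev, G.~Bezhanishvili and T.~Icard. On topological models of GLP. In \emph{Ways of Proof Theory}, Ontos, 2010.

\bibitem{BG} L.~Beklemishev and D.~Gabelaia. Topological completeness of the provability logic GLP. \emph{Ann. Pure Appl. Logic} 164 (2013), 1201--1223. Section numbers refer to arXiv:1106.5693.

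\bibitem{BW} L.~Beklemishev and Y.~Wang. Periodic frames. arXiv:2407.10190, 2024.

\bibitem{BEG} G.~Bezhanishvili, L.~Esakia and D.~Gabelaia. Some results on modal axiomatization and definability for topological spaces. \emph{Studia Logica} 81 (2005), 325--355.

\bibitem{Bla} A.~Blass. Infinitary combinatorics and modal logic. \emph{J. Symbolic Logic} 55 (1990), 761--778.

\bibitem{Boo} G.~Boolos. \emph{The Logic of Provability}. Cambridge University Press, 1993.

\bibitem{Esa} L.~Esakia. Diagonal constructions, L\"ob's formula and Cantor's scattered spaces (in Russian). In \emph{Studies in Logic and Semantics}, Metsniereba, Tbilisi, 1981, 128--143.

\bibitem{FD} D.~Fern\'andez-Duque. The polytopologies of transfinite provability logic. \emph{Arch. Math. Logic} 53 (2014), 385--431.

\bibitem{Jap} G.~Japaridze. \emph{The Modal Logical Means of Investigation of Provability} (in Russian). Thesis, Moscow, 1986.

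\bibitem{Sh20} D.~Shamkanov. Global neighbourhood completeness of the provability logic GLP. In \emph{Advances in Modal Logic} 13, College Publications, 2020.

\bibitem{Sh25} D.~Shamkanov. (Non-)well-founded derivations in the provability logic GLP. arXiv:2504.01388, 2025.

\bibitem{Sim} H.~Simmons. Topological aspects of suitable theories. \emph{Proc. Edinburgh Math. Soc.} 19 (1975), 383--391.

\end{thebibliography}

\end{document}
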